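\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claimA}{Claim 1}
\newtheorem*{claimB}{Claim 2}
\newtheorem*{claimC}{Claim 3}

\newcommand{\bdy}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\title[Deciding Dehn fillings by thin position]
{A short proof of the Jaco--Sedgwick theorem on the space of Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaco and Sedgwick gave algorithms that find exactly which Dehn fillings of a
knot-manifold are reducible, contain a two-sided incompressible surface, are
Haken, fiber over $S^1$, are the 3--sphere, or are lens spaces. We obtain all
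six from one algorithm. A finite set $B$ of slopes is computed from a
triangulation by linear algebra. A single thin position lemma then shows that,
for a slope outside $B$, each property depends only on which members of $B$
are at distance one from that slope. It is therefore enough to examine
finitely many fillings.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \emph{knot-manifold}, that is, a compact, connected, orientable
3--manifold bounded by one torus $T$. A \emph{slope} is an isotopy class of
essential simple closed curves in $T$. For each slope $\alpha$ we have the
\emph{Dehn filling} $X(\alpha)=X\cup_T V$, where $V$ is a solid torus with
meridian $\alpha$. Write $\Delta(\alpha,\beta)$ for the minimal intersection
number of two slopes, and call
$$L_\gamma=\{\alpha : \Delta(\alpha,\gamma)=1\}$$
the \emph{line} of $\gamma$. Our purpose is to give a short proof of the main
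result of \cite{JS}.

\begin{thm}[Jaco--Sedgwick]\label{main}
There is an algorithm which, given a triangulated knot-manifold $X$,
determines precisely the slopes $\alpha$ for which $X(\alpha)$
\begin{enumerate}
\item is reducible,
\item contains a two-sided incompressible surface (or, as a variant, an
incompressible torus),
\item is Haken,
\item fibers over $S^1$,
\item is the 3--sphere,
\item is a lens space.
\end{enumerate}
\end{thm}

Each of these questions is decidable for one closed manifold, and as in
\cite{JS} we take this as known. The problem is that there are infinitely many
slopes. The following theorem reduces them to finitely many.

\begin{thm}\label{constant}
From a triangulation of $X$ one can compute a finite set $B$ of slopes with
the following property. If $\alpha,\beta\notin B$ lie on the same lines
$L_\gamma$, $\gamma\in B$, then each of {\rm(1)--(6)} holds for $X(\alpha)$ if
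and only if it holds for $X(\beta)$.
\end{thm}

The proof in \cite{JS} treats the properties separately. It classifies the
planar normal surfaces in layered solid tori, and combines this with theorems
on carriers of least weight surfaces to find essential surfaces of the
fillings among the vertex solutions of $X$. Compression and fibering are then
handled by an average length estimate, the characteristic submanifold and
results of \cite{CGLS}. The last two properties need a thin position argument,
and lens spaces also need an algorithm to recognize generalized torus knot
exteriors. Of these ingredients we keep only thin position.

Parts of Theorem \ref{constant} have appeared since, by different routes.
Bachman, Derby-Talbot and Sedgwick \cite{BDS} showed that one finite set of
slopes controls the compression of all closed essential surfaces of $X$. They
use compressing sequences, the normalization of strongly irreducible surfaces,
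and the finiteness theorem for slopes from \cite{JS}. Ni and Wang \cite{NW}
constrain the fibered fillings by means of the geometric decomposition, the
Thurston norm, and surgery theorems of Gabai and Ni. Schmalian \cite{Sch} uses
geometrization to decide whether a given manifold is a filling of $X$.

The work closest to ours concerns Heegaard surfaces. Thin position is due to
Gabai \cite{Ga}, and Thompson \cite{Th} applied it to the 1--skeleton of a
triangulation in order to recognize $S^3$. It was applied to Dehn fillings in
\cite[\S6]{JS}, by Bachman \cite{Ba}, and by Rieck and Sedgwick \cite{RS}, and
our Lemma \ref{thin} is a relative form of their arguments. What we add is that
the argument still works after $X$ is cut along a normal surface, with a set of
slopes that does not depend on that surface. A compressible surface bounds a
compression body, and a fiber cuts a manifold into a product. One lemma
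therefore covers these two cases as well as Heegaard spheres and tori.

In Section 2 we list the standard facts that we use. In Section 3 we compute
$B$, reproving the finiteness theorem for slopes with a determinant identity.
Section 4 contains the thin position lemma. We apply it to essential surfaces
in Section 5 and to Heegaard surfaces in Section 6. In Section 7 we prove the
two theorems and outline the algorithm.

\section{Normal curves and normal surfaces}

Surfaces are compact, orientable and properly embedded, and incompressible
surfaces have no sphere components. A triangulation may identify faces of the
same tetrahedron. Statements about a face or a tetrahedron refer to it before
the identifications are made. An arc in a face is \emph{normal} if it joins two
different sides. We use the following standard facts; see \cite{Ha,Ma} for the
first three.

\begin{itemize}
\item[(F1)] In an irreducible manifold with incompressible boundary, an
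incompressible, $\bdy$--incompressible surface without disk components is
isotopic to a normal surface.

\item[(F2)] In such a manifold, a connected, incompressible,
$\bdy$--compressible surface is a boundary-parallel annulus, provided that it
is an annulus or that its boundary lies in a torus boundary component.

\item[(F3)] A connected normal curve on the boundary of a tetrahedron that
meets each edge at most twice is one of four \emph{triangles}, three
\emph{quadrilaterals} or three \emph{octagons}. Two disjoint such curves,
neither a triangle, are normally isotopic.

\item[(F4)] One can compute the prime decomposition of a triangulated compact
orientable 3--manifold, and find a compressing disk for its boundary if there
is one \cite{Ha,JT,Ru,Th}. For one closed orientable 3--manifold, each of
(1)--(6) is decidable. See \cite{JO,JT} for incompressible surfaces and tori,
\cite{Ru,Th} for reducibility, $S^3$ and lens spaces, and \cite{Bar} for
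fibering, where \cite{JS} uses an algorithm of Jaco.
\end{itemize}

Call a surface $F$ transverse to the triangulation \emph{tame} if it meets each
face in normal arcs and closed curves, and if, for each tetrahedron $\tau$,
every component of $F\cap\bdy\tau$ meets each edge of $\tau$ at most twice. No
condition is placed on $F$ inside the tetrahedra. Normal and almost normal
surfaces are tame.

\section{One-vertex triangulations and boundary slopes}

We may assume that the triangulation of $X$ has just one vertex $v$ in $T$.
Indeed, any triangulation of $T$ can be changed to the one-vertex triangulation
by Pachner moves, a suitable sequence can be found by search, and each move is
realized by attaching a tetrahedron to $X$.

Now $T$ has three edges and two faces, and the edges occur in the same cyclic
order around both faces. The numbers of normal arcs of the three types in a
face are determined linearly by the numbers of points on its sides. So a system
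of normal curves in $T$ has the same coordinates in $\R^3$ in both faces, and
these determine it up to normal isotopy. The link of $v$ has coordinates
$\one=(1,1,1)$. It is the only trivial normal curve. For if the disk bounded by
a normal curve met an edge in an arc missing $v$, an outermost such arc would
cut off a non-normal arc of the curve.

\begin{thm}\label{slopes}
Suppose the triangulation has $n$ tetrahedra. One can compute a set of at most
$2\cdot 6^n$ slopes that contains the slope of every essential boundary curve
of every tame surface.
\end{thm}

\begin{proof}
Let $\sigma$ be a choice of one quadrilateral or octagon in each tetrahedron.
Let $E_\sigma$ be the vector space of real weights on the chosen curves and on
all triangles which satisfy the matching equations: each arc type in an
interior face receives the same weight from both sides. By (F3), counting the
normal curves of a tame surface gives a vector in some $E_\sigma$.

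For $x\in E_\sigma$ and an oriented face $f$, let $x_f\in\R^3$ list the weights
of the arc types of $f$ in cyclic order. Put
$$\omega_f(x,y)=\det(x_f,y_f,\one).$$
This changes sign when the orientation of $f$ is reversed.

We claim that $\sum_f\omega_f=0$, where $f$ runs over the oriented boundary of
a tetrahedron. The sum is an alternating bilinear form in the weights of five
curves, four of which are triangles. So it is enough to check the claim when
$x$ is a single triangle. Number the vertices $0,1,2,3$ so that $x$ encircles
$0$, and let $w_i$ be the weight of $y$ on the edge $0i$. In the face $(0,i,j)$
we have $x_f=(1,0,0)$ and $y_f=(y_0,y_i,y_j)$, so
$$\omega_f(x,y)=y_i-y_j=w_i-w_j.$$
These terms cancel over the faces $(0,1,2)$, $(0,2,3)$, $(0,3,1)$, and the
fourth face contributes zero. This proves the claim.

Orient $X$ and add over all tetrahedra. The interior faces cancel. By the
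matching equations each edge has a well-defined weight, so $x$ has the same
coordinates $\bdy x$ in the two faces of $T$. Hence
$$2\det(\bdy x,\bdy y,\one)=0\qquad\text{for all }x,y\in E_\sigma,$$
and the image of $E_\sigma$ in $\R^3/\R\one$ has dimension at most one. Compute
an integer vector $u$ that spans it. If $x$ comes from a tame surface, then its
essential boundary curves have coordinates $\bdy x-\min(\bdy x)\one$. This is a
non-negative multiple of $u-\min(u)\one$ or of $\max(u)\one-u$. Systems with
proportional non-zero coordinates have a common multiple, and hence the same
slope. So each of the $6^n$ choices contributes at most two slopes.
\end{proof}

\begin{rem}
For normal surfaces $3^n$ choices suffice, and for almost normal surfaces
$n3^n$. The two slopes of one choice are complementary in the sense of
\cite{JS}, and any that occurs already occurs on an extreme ray of the
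non-negative cone in $E_\sigma$. This recovers the results on slopes in
\cite[\S3]{JS}. The idea that boundary curves span an isotropic subspace is
Hatcher's \cite{Hat}. The form $\omega$ is essentially Thurston's intersection
form for train tracks, and a related count of signed crossings appears in
\cite[\S2]{BDS2}.
\end{rem}

Let $B$ consist of the slopes given by Theorem \ref{slopes} and the slopes of
the three edges of $T$. \emph{In Sections 4--6 we assume that $X$ is
irreducible and that $T$ is incompressible.}

\section{Thin position relative to a normal surface}

A \emph{piece} of $X$ is a compact, connected 3--submanifold $Y$ with
$\bdy Y=T\sqcup Z$, where $Z$ is a closed incompressible surface in $X$,
possibly empty or disconnected. A piece is irreducible and has incompressible
boundary. We write $Y(\alpha)=Y\cup V$.

\begin{lem}\label{thin}
Let $Y$ be a piece and $\alpha$ any slope. Every Heegaard surface $H$ of
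$W=Y(\alpha)$ is isotopic to a surface that is transverse to $T$ and meets it
in at least one curve whose slope is in $B$.
\end{lem}

\begin{proof}
By (F1) we may assume that $Z$ is normal. Choose a Morse function $h$ on $W$,
locally constant on $\bdy W$, such that $P=h^{-1}[-1,1]$ is a product
$H\times[-1,1]$ with levels $H_t$, and $W-P$ is a neighborhood of spines of the
two compression bodies. We keep $h$ fixed and move the triangulation, together
with $T$, by isotopies of $W$ that fix $\bdy W$. Let $\Gamma$ be the part of
the 1--skeleton in $W$. By a \emph{maximum} or \emph{minimum} we mean a local
one of $h$ in the interior of an edge of $\Gamma$.

Call a position \emph{good} if it is generic with respect to $h$, if all
vertices, maxima and minima lie in the interior of $P$, and if every vertex is
higher than every maximum and minimum. To obtain one, push $\Gamma$ off the
one-dimensional parts of the spines, widen $P$, and raise the vertices. An
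\emph{inversion} is a pair consisting of a minimum and a higher maximum. Fix a
good position with the fewest inversions. By rotating the faces about the
edges, which does not move $\Gamma$, we arrange that some face descends from
each maximum and some face ascends from each minimum.

Below, $t\in(-1,1)$ is not the height of a vertex, maximum or minimum. We call
$t$ \emph{regular} if $H_t$ is also transverse to the faces. An \emph{edge arc}
is a subarc of $\Gamma$ that contains no vertex and has both ends on $H_t$.

\begin{claimA}
No isotopy fixing the rest of $\Gamma$ carries into $H_t$ either {\rm(a)} an
edge arc that crosses $H_t$, or {\rm(b)} two disjoint edge arcs, one above and
one below $H_t$.
\end{claimA}

In both cases the arcs contain a maximum $p$ above $t$ and a minimum $q$ below
$t$. Perform the isotopy. In case (a), tilt the new level arc so that it has at
most one critical point, at height near $t$. In case (b), perturb the two new
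arcs so that one has a single maximum just below $t$ and the other a single
minimum just above $t$. The effect on the critical points is to lower or delete
$p$, to raise or delete $q$, and to delete any others on the arcs. The new
position is good, no inversion is created, and the inversion $(q,p)$ is
destroyed. This contradiction proves the claim.

\begin{claimB}
If $t$ is regular and $\tau$ is a tetrahedron, each component $c$ of
$H_t\cap\bdy\tau$ meets each edge of $\tau$ at most twice.
\end{claimB}

Suppose $c$ meets an edge in points $x,y,z$, in this order. Let $\tau'$ be the
ball containing $c$ among those into which $Z$ cuts $\tau$. A normal disk meets
each edge at most once, so the subarc $a$ of the edge from $x$ to $z$ lies in
$\tau'$. Take an arc of $c$ from $x$ to $z$, and push its interior along $H_t$
into the interior of $\tau'$. The resulting arc $b$ is unknotted in $\tau'$, so
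$a\cup b$ bounds a disk with interior in the interior of $\tau'$. Pushing $a$
across this disk contradicts Claim 1(a), since $a$ crosses $H_t$ at $y$.

\begin{claimC}
Between the two heights of any inversion there is a regular $t$ for which
$H_t\cap X$ is tame.
\end{claimC}

Between these heights there is an open interval $J$ that begins at a minimum,
ends at a maximum, and contains the height of no vertex, maximum or minimum.
For $t\in J$, a \emph{bigon} is a disk in a face bounded by an arc of $H_t$ and
an edge arc whose interior misses $H_t$. It is \emph{upper} or \emph{lower}
according to the side of $H_t$ on which the edge arc lies. Since $Z$ is normal
and misses $H_t$, any disk cut from a face by a non-normal arc of $H_t$ lies in
$W$, and an outermost one is a bigon.

There is a lower bigon for $t$ near the bottom of $J$, and an upper bigon for
$t$ near the top. The set of $t$ having an upper bigon is closed in $J$. This
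is because the edge arcs vary continuously, and ends that are joined by a level
arc in a face remain joined in the limit, possibly through a saddle. The same
holds for lower bigons.

No $t$ has both an upper bigon $D$ and a lower bigon $D'$. Suppose first that
they lie in different faces, or in one face with disjoint level arcs. Then they
meet at most in a common end of their edge arcs. Pushing across both
contradicts Claim 1(b) if they are disjoint, and Claim 1(a) if they are not.
Suppose instead that their level arcs meet in one face. These arcs then lie in
a level component with at least three ends, which must be a four-pronged star
centered at a saddle. Now $D$ and $D'$ are sectors of this star with opposite
signs, so they are adjacent. Pushing across the disk $D\cup D'$ contradicts
Claim 1(a).

Since $J$ is connected, a non-empty open set of $t$ has no bigon. For regular
$t$ in this set all arcs of $H_t$ in faces are normal, and Claim 2 shows that
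$H_t\cap X$ is tame. This proves Claim 3.

\medskip

Choose a level as in Claim 3 for each inversion. If one of the chosen levels
meets $T$ in an essential curve, we are done by Theorem \ref{slopes}. Otherwise
each of their curves in $T$ either misses the edges or is a link of $v$. These
links are nested. Let $T'$ be the punctured torus outside the outermost one, or
let $T'=T$ if there are none.

Each edge of $T$ meets $T'$ in a single arc (a loop at $v$, if $T'=T$). Its
ends have equal height and its interior misses the chosen levels. Two
consecutive critical points on this arc would form an inversion, and the arc
would cross the level chosen for that inversion. So the arc has only one
critical point, and it meets each level at most twice.

The function $h|T'$ is Morse and is constant on $\bdy T'$. Some regular level
of it contains a non-separating curve, say of slope $\gamma$, since otherwise
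$T'$ would be a tree of disks, annuli and pairs of pants, and hence planar.
That level is null-homologous mod 2 in $T$, so it contains at least two curves
of slope $\gamma$. Thus $2\Delta(\gamma,e)\le2$ for each edge $e$ of $T$. In a
basis where the edges are $(1,0)$, $(0,1)$ and $(1,1)$, this says that
$\gamma=(r,s)$ has $|r|,|s|,|r-s|\le1$. So $\gamma$ is the slope of an edge,
and $\gamma\in B$. Finally, the level meets the edges of $T$, which lie in $P$,
so it belongs to one of the surfaces $H_t$.
\end{proof}

\section{Essential surfaces in the space of Dehn fillings}

\subsection{Reducible manifolds and new surfaces}

We begin with the usual argument for boundary slopes, carried out in a piece.

\begin{lem}\label{off}
Let $Y$ be a piece and $\alpha\notin B$. Then $Y(\alpha)$ is irreducible, and
every closed incompressible surface in $Y(\alpha)$ is isotopic into $Y$.
\end{lem}

\begin{proof}
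If $Y(\alpha)$ is reducible, choose among all essential spheres one, $F$, that
meets $V$ in the fewest meridian disks. Otherwise let $F$ be the given surface,
isotoped to meet $V$ in the fewest meridian disks. Since $Y$ is irreducible, it
is enough to show that $F$ misses $V$.

A compression of $F\cap Y$ in $Y$ would reduce the number of disks. So
$F\cap Y$ is incompressible in $Y$, and hence in $X$, as $Z$ is incompressible.
Suppose it has a component $F_0$ with boundary. This is not a disk, because $T$
is incompressible. It is not a boundary-parallel annulus, because it would then
cap off to a sphere bounding a ball in $Y(\alpha)$. By (F2) and (F1), $F_0$ is
isotopic to a normal surface. So $\alpha\in B$, a contradiction.
\end{proof}

\subsection{Annuli}

The next lemma describes what happens when Lemma \ref{thin} produces a slope
other than the meridian.

\begin{lem}\label{clean}
Let $Q\subset X(\alpha)$ be a sphere, torus or annulus transverse to $T$, where
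one boundary curve of the annulus may lie in $T$. Suppose $Q\cap T$ contains a
curve of slope $\gamma\ne\alpha$. Then a curve of $Q\cap T$ is essential in $Q$
if and only if it is essential in $T$. In particular, $Q$ is not a sphere.
\end{lem}

\begin{proof}
The curves essential in $T$ all have slope $\gamma$, and $\gamma$ is not
null-homotopic in $X$ or in $V$. So no planar component of $Q$ cut along $T$
has one boundary curve of slope $\gamma$ and all the others trivial in $T$.

If a curve of slope $\gamma$ were trivial in $Q$, there would be such a
component just inside an innermost one. So the curves of slope $\gamma$ are
essential in $Q$. All curves essential in $Q$ are parallel there. If one were
trivial in $T$, two adjacent ones would be of different kinds, and there would
be such a component between them.
\end{proof}

In this situation we can remove the trivial curves of $Q\cap T$ without
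disturbing the others. Take one that is innermost in $T$, replace the disk it
bounds in $Q$ by a push-off of the disk it bounds in $T$, and repeat. We call
this \emph{disk swapping}.

\begin{lem}\label{exists}
Let $Y$ be a piece and $\alpha\notin B$. If $W=Y(\alpha)$ is a compression
body, possibly a product or a handlebody, then $Y$ contains an annulus joining
$\bdy_+W$ to a curve in $T$ whose slope is in $B$.
\end{lem}

\begin{proof}
A surface $H$ parallel to $\bdy_+W$ is a Heegaard surface of $W$. By Lemma
\ref{thin} we may assume that $H\cap T$ contains a curve $k$ of slope
$\gamma\in B$. Note that $\gamma\neq\alpha$. Let $Q$ be a vertical annulus from
$k$ to $\bdy_+W$ in the product between $H$ and $\bdy_+W$. Since $T$ is
transverse to $H$, we can tilt $Q$ so that near $k$ it meets $T$ only in $k$.
Make $Q$ transverse to $T$ elsewhere. By Lemma \ref{clean} and disk swapping we
may assume that all curves of $Q\cap T$ are essential in both surfaces. The
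part of $Q$ between $\bdy_+W$ and the nearest of these curves is the required
annulus.
\end{proof}

The following is the elementary part of \cite[Theorem 2.4.3]{CGLS}. We include
the proof.

\begin{lem}\label{annulus}
Suppose a piece $Y$ contains an annulus $A$ joining $Z$ to a curve of slope
$\gamma$ in $T$. Then the manifolds $Y(\beta)$, $\beta\in L_\gamma$, are all
homeomorphic. If $\Delta(\beta,\gamma)\ge2$ and $Y$ is not a collar of $T$,
then $Z$ is incompressible in $Y(\beta)$.
\end{lem}

\begin{proof}
Let $N\cong T\times I$ be a regular neighborhood of $T\cup A$ in $Y$, and let
$Y_0$ be the closure of $Y-N$. Then $Y(\beta)$ is the union of $Y_0$ and the
solid torus $N(\beta)=N\cup V$ along an annulus $A'$. The core of $A'$ has
slope $\gamma$, so it winds $\Delta(\beta,\gamma)$ times around $N(\beta)$. If
it winds once, then $Y(\beta)\cong Y_0$.

Suppose it winds at least twice. Let $D$ be a compressing disk for $Z$ in
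$Y(\beta)$ that meets $A'$ minimally. As $A'$ is incompressible on both sides,
$D\cap A'$ consists of spanning arcs of $A'$. There is at least one, since $Z$
is incompressible in $Y$ and the annulus $Z\cap N$ is incompressible in
$N(\beta)$. Let $D_0$ be an outermost subdisk of $D$. Its boundary crosses the
core of $A'$ once, so it does not lie in $N(\beta)$. Hence $D_0\subset Y_0$,
and $A'$ is $\bdy$--compressible in $Y$. By (F2), $A'$ is boundary-parallel in
$Y$, necessarily across $Y_0$. So $Y\cong N$ is a collar of $T$.
\end{proof}

\subsection{Haken manifolds}

\begin{prop}\label{compress}
Let $S\subset X$ be a closed, connected, incompressible surface that is not
parallel to $T$. Suppose $S$ compresses in $X(\alpha)$, where $\alpha\notin B$.
Then $\alpha\in L_\gamma$ for some $\gamma\in B$ such that $S$ compresses in
$X(\beta)$ for every $\beta\in L_\gamma$, and for no $\beta$ outside
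$\{\gamma\}\cup L_\gamma$.
\end{prop}

\begin{proof}
Let $Y$ be the piece obtained by deleting an open regular neighborhood of $S$
and keeping the component that contains $T$. It is not a collar of $T$. For any
$\beta$, the surface $S$ compresses in $X(\beta)$ exactly when $Z$ compresses
in $Y(\beta)$. So some component $Z_0$ of $Z$ compresses in $Y(\alpha)$.

By Lemma \ref{off}, $Y(\alpha)$ is irreducible. Compress $Z_0$ in $Y(\alpha)$
as far as possible, and fill in the resulting spheres with balls. This gives a
compression body $W$ with $\bdy_+W=Z_0$ and with $\bdy_-W$ incompressible in
$Y(\alpha)$. By Lemma \ref{off} again, we may assume that $\bdy_-W$ misses $V$.
Then $V\subset W$, since $Z_0$ does not compress in $X$. Thus $W\cap X$ is a
piece whose filling is $W$.

Lemma \ref{exists} now gives an annulus in $Y$ from $Z_0$ to a curve of slope
$\gamma\in B$. Apply Lemma \ref{annulus} to $Y$. Its second part excludes every
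$\beta$ outside $\{\gamma\}\cup L_\gamma$, so $\alpha\in L_\gamma$. By its
first part, $Y(\beta)\cong Y(\alpha)$ has compressible boundary for every
$\beta\in L_\gamma$.
\end{proof}

\subsection{Fibered manifolds}

\begin{prop}\label{fiber}
Suppose $X(\alpha)$ fibers over $S^1$, where $\alpha\notin B$. Then
$\alpha\in L_\gamma$ for some $\gamma\in B$ such that $X(\beta)$ fibers for
every $\beta\in L_\gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{off}, a connected fiber $F$ is not a sphere, and we may assume
that it lies in $X$. Deleting an open regular neighborhood of $F$ leaves a
piece $Y$ with $Y(\alpha)\cong F\times I$. Lemma \ref{exists} gives an annulus
in $Y$ from a curve $k$ in a copy of $F$ to a curve of slope $\gamma\in B$. The
curve $k$ is essential because $T$ is incompressible. In $F\times I$ it is
homotopic to the $\Delta(\alpha,\gamma)$--th power of the core of $V$. An
essential simple closed curve in an orientable surface is not a proper power,
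so $\Delta(\alpha,\gamma)=1$. By Lemma \ref{annulus}, $Y(\beta)\cong F\times I$
for every $\beta\in L_\gamma$, and so $X(\beta)$ fibers.
\end{proof}

\section{Heegaard surfaces in the space of Dehn fillings}

\begin{prop}\label{lens}
Let $\alpha\notin B$. Then $X(\alpha)$ is not $S^3$. If it is a lens space,
then $\alpha\in L_\gamma$ for some $\gamma\in B$ such that $X(\beta)$ has a
Heegaard torus for every $\beta\in L_\gamma$.
\end{prop}

\begin{proof}
Let $H$ be a Heegaard sphere or torus of $X(\alpha)$. By Lemma \ref{thin} with
$Y=X$, we may assume that $H\cap T$ contains a curve of slope $\gamma\in B$. By
Lemma \ref{clean}, $H$ is not a sphere, so $X(\alpha)\neq S^3$.

Suppose $H$ is a torus. Remove the trivial curves of $H\cap T$ by disk
swapping. Each swap is an isotopy, because $H$ bounds a solid torus on both
sides. Now $H$ cuts $T$ into annuli. They are incompressible in the two
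Heegaard solid tori, since $\gamma$ bounds no disk in $X$ or $V$. So they are
boundary-parallel there, with non-meridional boundary. Each Heegaard solid
torus therefore has a Seifert fibration, with at most one exceptional fiber, in
which these annuli are unions of fibers.

The two fibrations can be matched along $H$. Thus $X(\alpha)$ is Seifert
fibered over $S^2$ with at most two exceptional fibers, and $T$ is a union of
fibers of slope $\gamma$. Both $X$ and $V$ lie over disks. As $X$ is not a
solid torus, it contains two exceptional fibers. So $V$ contains none, which
means that $\Delta(\alpha,\gamma)=1$. For every $\beta\in L_\gamma$ the
fibration of $X$ extends over $X(\beta)$ with no new exceptional fiber. The
preimage of a circle separating the two exceptional points is then a Heegaard
torus.
\end{proof}

\section{The decision procedure}

\begin{proof}[Proof of Theorem \ref{constant}]
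First suppose that $X$ is irreducible and $T$ is incompressible, and take $B$
from Section 3. Let $\alpha,\beta\notin B$ lie on the same lines. Neither
filling is reducible or $S^3$, by Lemma \ref{off} and Proposition \ref{lens}.
Propositions \ref{fiber} and \ref{lens} then settle (4) and (6).

For (2), let $S$ be a connected incompressible surface in $X(\alpha)$. By Lemma
\ref{off} we may assume $S\subset X$. There it is incompressible and is not
parallel to $T$. If it compressed in $X(\beta)$, then by Proposition
\ref{compress} it would compress for every slope on some line $L_\gamma$
through $\beta$, with $\gamma\in B$. This line contains $\alpha$, a
contradiction. So $S$ is incompressible in $X(\beta)$. By symmetry this settles
(2), including the variant for tori, and hence also (3).

Next suppose that $X$ is irreducible and $T$ is compressible. Then $X$ is a
solid torus, and by (F4) we can find its meridian $\mu$. Take $B=\{\mu\}$. For
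$\alpha\ne\mu$, the filling is $S^3$ if $\alpha\in L_\mu$, and is an
irreducible lens space otherwise. None of these has any of the properties
(1)--(4).

In general, use (F4) to write $X=X_0\#M$, with $X_0$ an irreducible
knot-manifold and $M$ closed, and take the set $B$ of $X_0$. We may assume
$M\ne S^3$. Then $X(\alpha)=X_0(\alpha)\#M$ is never $S^3$. It contains an
incompressible surface of a given genus exactly when one of the two summands
does. Manifolds that are irreducible, Haken, fibered or lens spaces are prime.
So $X(\alpha)$ has one of these four properties exactly when $X_0(\alpha)=S^3$
and $M$ has that property. The theorem for $X$ now follows from the theorem for
$X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Two distinct lines have at most two slopes in common. So the set $B^+$,
consisting of $B$ and all slopes that lie on two of the lines $L_\gamma$ with
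$\gamma\in B$, is finite and computable. The remaining slopes fall into
finitely many infinite classes. There is one class $L_\gamma-B^+$ for each
$\gamma\in B$, and one class of slopes on none of these lines. By Theorem
\ref{constant}, each property is constant on each class. It therefore suffices
to apply (F4) to the slopes in $B^+$ and to one slope from each class.
\end{proof}

\noindent{\bf Algorithm.} {\it Given a knot-manifold $X$ and one of the
properties {\rm(1)--(6)}, find all slopes $\alpha$ for which $X(\alpha)$ has
that property.}

\smallskip

{\bf Step 1.} Write $X=X_0\#M$ with $X_0$ irreducible. If $X_0$ is a solid
torus, let $B$ consist of its meridian. Otherwise triangulate $X_0$ with one
vertex in its boundary, and compute $B$ from the linear systems of Section 3.

{\bf Step 2.} Form $B^+$, and choose one slope in each of the $|B|+1$ remaining
classes.

{\bf Step 3.} Test $X(\alpha)$ for each $\alpha\in B^+$ and each chosen slope.
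Output the members of $B^+$ that pass, and the classes whose chosen slopes
pass.

\medskip

We also recover the descriptions of the output given in \cite[\S5]{JS}. Here a
closed surface is \emph{essential} if it is incompressible and not parallel to
$T$.

\begin{cor}
Let $X$ be an irreducible knot-manifold.
\begin{enumerate}
\item[(i)] Only finitely many fillings are reducible.
\item[(ii)] If $X$ has no closed essential surface, only finitely many fillings
contain an incompressible surface.
\item[(iii)] If $X$ has one, the slopes whose fillings contain no
incompressible surface form either a finite set or a cofinite subset of
$\{\gamma\}\cup L_\gamma$, for some $\gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
The solid torus is clear. Otherwise (i) and (ii) follow from Lemma \ref{off}.
For (iii), apply Proposition \ref{compress} to one essential surface. It
confines the slopes in question either to $B$ or to one set
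$\{\gamma\}\cup L_\gamma$ with $\gamma\in B$. In the second case they are
finite or cofinite in that set, by Theorem \ref{constant}.
\end{proof}

By (i), the same descriptions apply to Haken fillings, up to finitely many
slopes. Statement (iii) extends to reducible $X$, with essential surfaces
understood up to disk swaps as in \cite{JS}, by moving the surface into $X_0$
or $M$.

\section{Summary comments}

For irreducible $X$, Proposition \ref{compress} shows that the compressibility
of any one closed surface is also constant on the classes of Section 7. So the
same finite list of fillings determines the slopes for which a given closed
surface compresses.

The vertex solution theorem \cite[Theorem 5.4]{JS} is the main tool for the
algorithms on essential surfaces in that paper, and it has independent
interest. We neither use it nor reprove it. It serves there to produce a finite
list of surfaces that detects the essential surfaces in all fillings. No such
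list is needed here, because Lemma \ref{thin} gives one set $B$ that works for
every piece of $X$.

\end{document}
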